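\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\supp}{\operatorname{supp}}

\title{Ehrhart Series of Birkhoff Polytopes\\
via Roots of Unity and Polynomial Remainders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H_n(r)$ be the number of $n\times n$ semimagic squares with line sum
$r$, and put $m=r+1$. Jiang, Xin, Zhang, and Zhong wrote $H_n(r)$, modulo
suitable primes, as a weighted sum over multisets of $m$th roots of unity.
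They evaluated this sum in $O_n(m^{n-5}+m^4)$ field operations and obtained
an exact algorithm for the Ehrhart series of the Birkhoff polytope. We give
a short proof of their result. Division by one polynomial of degree less
than $n$ replaces the generalized Todd coefficients, and one two-term
recurrence sums every multiplicity class. The bound improves to
$O_n(m^{\lfloor n/2\rfloor})$, and the complete series takes
$2^{O(n)}n^{n/2}$ field operations. The proof also covers the World Cup
problem, in which the diagonal entries are zero.
\end{abstract}

\noindent\textbf{Keywords.} Birkhoff polytope; Ehrhart series; semimagic
square; root of unity; finite field.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 05A15; Secondary 05E05, 52B20.

\section{Introduction}

Let $\B_n$ be the polytope of doubly stochastic $n\times n$ matrices, and let
\[
 H_n(r)=\#\bigl(r\B_n\cap\mathbb Z^{n\times n}\bigr),\qquad r=0,1,2,\ldots.
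\]
A row with sum $r$ corresponds to a monomial of the complete homogeneous
symmetric polynomial $h_r(x_1,\ldots,x_n)$, so that
\begin{equation}\label{eq:coefficient}
 H_n(r)=[x_1^r\cdots x_n^r]\,h_r(x_1,\ldots,x_n)^n.
\end{equation}
Since $H_1(r)=1$ and $H_2(r)=r+1$, we assume throughout that $n\geq3$.

In 1973, Stanley~\cite{Stanley} and Ehrhart~\cite{Ehrhart} showed that $H_n$
is a polynomial. Chan and Robbins~\cite{CR} found $H_8$ in 1999, and Beck and
Pixton~\cite{BP} found $H_9$ in 2003. In 2012, McKay and McLeod~\cite{MM}
counted symmetric matrices with equal row sums by summing over multisets of
roots of unity modulo several primes. In 2026, Jiang, Xin, Zhang, and
Zhong~\cite{JXZZ} reached $H_{14}$ by a sum of this kind.

To state their main result, put $m=r+1$. Call a prime $p$ \emph{admissible}
if $p>n$ and $m\mid p-1$, and let $\Omega$ be the group of $m$th roots of
unity in $\F_p$. The letter $M$ denotes a multiset of size $n$ from $\Omega$,
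with multiplicities $\mu_a$. A root $a$ is \emph{repeated} if $\mu_a\geq2$,
and $t(M)$ is the number of repeated roots. Products over a multiset are
taken with multiplicity. Put
\[
 \mult(M)=\frac{n!}{\prod_a\mu_a!},\qquad
 \Theta(M)=h_r(M)^n\prod_{b\in M}b.
\]
The result has three parts
\cite[Theorem~2.5, Subsection~3.2, and Theorem~3.2]{JXZZ}.
\begin{enumerate}[label=(\Alph*)]
\item For every admissible prime,
\begin{equation}\label{eq:main}
 H_n(r)=m^{1-n}\sum_{M:\,\mu_1\geq2}\frac{\mult(M)}{t(M)}\,\Theta(M)
 \quad\text{in }\F_p.
\end{equation}
\item For fixed $n\geq5$ and admissible $p>2n$, this sum can be evaluated in
$O_n(m^{n-5}+m^4)$ field operations.
\item Finitely many such evaluations give the integer $H_n(r)$ and the
complete Ehrhart series of $\B_n$.
\end{enumerate}

The present paper contributes the following.
\begin{enumerate}
\item We give a short proof of (A), (B), and (C), in
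Theorems~\ref{thm:count}, \ref{thm:cost}, and~\ref{thm:correct},
respectively. It works for every admissible prime.
\item We lower the bound in (B) to $O_n(m^{\lfloor n/2\rfloor})$ and make its
dependence on $n$ explicit.
\item We prove the same statements for the World Cup problem of Ekhad and
Zeilberger~\cite{EZ}, for which the bound in~\cite{JXZZ} is
$O_n(m^{n-4}+m^4)$.
\end{enumerate}

Most of the proof in~\cite{JXZZ} concerns the evaluation of the sum, and this
is the part we replace. There, $h_r(M)$ is split into partial-fraction
blocks, and an exponential substitution turns each block into a generalized
Todd coefficient. Eight multiplicity classes are summed by multinomial
expansions and a moment lemma, and the other multisets are visited one at a
time. The World Cup problem needs a further set of class formulas. Here we
fix the repeated roots and read $h_r(M)$ as one coefficient of a remainder
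modulo a fixed polynomial $P$. Each root absent from $M$ multiplies this
remainder by a linear factor. The sum over the other roots of $M$ is then
the expansion of one product of commuting operators
(Proposition~\ref{prop:class}), whatever the multiplicities are.

Several ingredients come from~\cite{JXZZ}: cancellation against $z^m-1$, the
weights in~\eqref{eq:main}, and the idea of summing over the nonrepeated
roots by a finite product. Our proof of (A) is a shortened form of theirs,
whose first step is a case of the coefficient formula of Karasev and
Petrov~\cite{KP}. The new step is to compute modulo $P$ and let the product
act on forms of degree $n$, as in the usual construction of a symmetric
power. No result of~\cite{JXZZ} is assumed.

For fixed $n$ and large $r$, there are faster ways to obtain the number
$H_n(r)$ alone. One may interpolate the polynomial, or use the binary-digit
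counting algorithms of Dadush, D\"urr, Hamm, Schmidt, and
W\k{e}grzycki~\cite{DDHSW} and of DeSalvo~\cite{DeSalvo}. These methods do not
give~\eqref{eq:main} or its class sums. Interpolation also presupposes the
values up to about $r=n^2/2$, which are the ones to be computed. For this
reason we prove a bound that is uniform in $n$ and $r$.

Section~\ref{sec:method} proves the counting formula and the summation
identity. Section~\ref{sec:algorithms} derives the algorithms, bounds their
cost, and works out an example. Section~\ref{sec:worldcup} treats the World
Cup problem, and Section~\ref{sec:conclusion} closes with some remarks.

\section{A remainder method for Birkhoff Ehrhart series}\label{sec:method}

We first recall which counts determine the series. We then prove a product
formula for $h_r(M)$, on which both the counting formula and its evaluation
rest.

\subsection{Reconstruction from finitely many counts}

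Put $d=(n-1)^2$ and $K=\binom{n-1}{2}$. As in~\cite{JXZZ}, we use the
classical fact that
\begin{equation}\label{eq:series}
 \sum_{r\geq0}H_n(r)z^r=\frac{a_0+a_1z+\cdots+a_{2K}z^{2K}}{(1-z)^{d+1}},
 \qquad a_j=a_{2K-j};
\end{equation}
see~\cite{Stanley} and~\cite[Corollary~6.4]{BR}. Clearing the denominator
gives
\begin{equation}\label{eq:numerator}
 a_j=\sum_{r=0}^j(-1)^{j-r}\binom{d+1}{j-r}H_n(r),\qquad 0\leq j\leq K.
\end{equation}
Thus the counts with $r\leq K$ suffice. We use~\eqref{eq:series} for no other
purpose.

\subsection{A product formula at roots of unity}

In the rest of this section, rational functions of $z$ are expanded in
decreasing powers of $z$. We set $h_{-1}=0$.

\begin{lemma}\label{lem:product}
For every multiset $M$ and for $i\in\{0,1\}$,
\begin{equation}\label{eq:product}
 h_{r-i}(M)=[z^{-1}]\;z^{n-2-i}\prod_{a\in\Omega}(z-a)^{1-\mu_a}.
\end{equation}
In particular, $h_r(M)=h_{r-1}(M)=0$ if $M$ has no repeated root.
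\end{lemma}
\begin{proof}
Since $\prod_{a\in\Omega}(z-a)=z^{r+1}-1$, the function on the right equals
\[
 \bigl(z^{r-i-1}-z^{-2-i}\bigr)\prod_{b\in M}\frac1{1-b/z}
 =\bigl(z^{r-i-1}-z^{-2-i}\bigr)\sum_{j\geq0}h_j(M)z^{-j}.
\]
Its coefficient of $z^{-1}$ is $h_{r-i}(M)$. If no root is repeated, the
function is a polynomial, and this coefficient is $0$.
\end{proof}

The case $i=1$ is needed only in Section~\ref{sec:worldcup}.

\subsection{The counting formula}

Let $w(M)=1/t(M)$ if $\mu_1\geq2$, and let $w(M)=0$ otherwise. As a second
choice, let $w(M)=1/\#\{a:\mu_a=\mu_1\}$ if $\mu_1=\max_a\mu_a\geq2$, and let
$w(M)=0$ otherwise. The denominators are invertible because $p>n$. In the
next theorem, the first choice gives~\eqref{eq:main}, and the second gives
the variant in~\cite[Corollary~2.6]{JXZZ}.

\begin{theorem}\label{thm:count}
For every admissible prime and either choice of $w$,
\[
 H_n(r)=m^{1-n}\sum_M w(M)\mult(M)\,\Theta(M)\quad\text{in }\F_p.
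\]
\end{theorem}
\begin{proof}
The sum of a monomial over $\Omega^n$ is $m^n$ if all its exponents are
multiples of $m$, and is $0$ otherwise. In each monomial of
$\Theta(X)=x_1\cdots x_n\,h_r(X)^n$, the $n$ exponents are positive and have
sum $nm$. Hence only $(x_1\cdots x_n)^m$ survives, and its coefficient is
$H_n(r)$ by~\eqref{eq:coefficient}.

Let $X\in\Omega^n$ and $\lambda\in\Omega$. Then $\Theta(\lambda X)=\Theta(X)$
by homogeneity. The multiplicity of $1$ in $\lambda X$ is that of
$\lambda^{-1}$ in $X$, so $\sum_\lambda w(\lambda X)=1$ if $X$ has a repeated
root. If it has none, then $\Theta(X)=0$ by Lemma~\ref{lem:product}.
Therefore
\[
 m^nH_n(r)=\sum_{X}\Theta(X)
 =\sum_{\lambda}\sum_{X}w(\lambda X)\,\Theta(\lambda X)
 =m\sum_{X}w(X)\,\Theta(X).
\]
Each multiset $M$ comes from $\mult(M)$ tuples $X$.
\end{proof}

\subsection{Summing all multiplicity classes}\label{sec:classes}

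The \emph{core} of $M$ is the multiset of its repeated roots, with their
multiplicities. A \emph{multiplicity class} consists of the multisets whose
cores have a given unordered list of multiplicities. The weight
$w(M)\mult(M)$ depends only on the core $R$. We denote it by $W(R)$, and note
that it is $0$ unless $1\in R$.

Fix a nonempty core $R$, with set of distinct elements $\supp R$, and put
\[
 k=n-|R|,\qquad V=\Omega\setminus\supp R,\qquad
 P(z)=\prod_{a\in\supp R}(z-a)^{\mu_a-1}.
\]
The multisets with core $R$ are the unions $R\cup S$, where $S$ is a
$k$-subset of $V$. Theorem~\ref{thm:count} becomes
\begin{equation}\label{eq:cores}
 H_n(r)=m^{1-n}\sum_{R\ni1}W(R)\,\sigma(R),\qquad
 \sigma(R)=\sum_{S\subseteq V,\ |S|=k}\Theta(R\cup S).
\end{equation}

Let $\delta=\deg P$, so that $1\leq\delta<n$. Write the elements of
$A=\F_p[z]/(P)$ as $g=y_0+y_1z+\cdots+y_{\delta-1}z^{\delta-1}$, and put
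$L(g)=y_{\delta-1}$. Since $P$ is monic, division with remainder gives
$[z^{-1}](f/P)=L(f\bmod P)$ for every polynomial $f$.
In~\eqref{eq:product}, the roots of $R$ contribute $1/P$, those of $S$
contribute $1$, and every other root $s$ contributes $z-s$. Computing in $A$,
we obtain
\begin{equation}\label{eq:remainder}
 h_{r-i}(R\cup S)=L\Bigl(z^{n-2-i}\prod_{s\in V\setminus S}(z-s)\Bigr),
 \qquad i\in\{0,1\}.
\end{equation}

By a \emph{form} we mean a homogeneous polynomial $\Phi(g)$ of degree $n$ in
the coordinates $y_0,\ldots,y_{\delta-1}$ of $g$. An example is
$L^n=y_{\delta-1}^n$. Multiplication by $z-s$ is a linear map of $A$, so the
substitutions
\[
 (U_s\Phi)(g)=\Phi\bigl((z-s)g\bigr),\qquad s\in V,
\]
are commuting linear operators on the space of forms.

\begin{proposition}\label{prop:class}
For every nonempty core $R$,
\begin{equation}\label{eq:class}
 \sigma(R)=\Psi(z^{n-2})\prod_{b\in R}b,\qquad\text{where}\quad
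 \Psi=[v^k]\Bigl(\prod_{s\in V}(U_s+vs)\Bigr)L^n.
\end{equation}
\end{proposition}
\begin{proof}
Expand the product, taking $vs$ for $s\in S$ and $U_s$ for
$s\in V\setminus S$. This gives
\[
 \Psi(g)=\sum_{S\subseteq V,\ |S|=k}\Bigl(\prod_{s\in S}s\Bigr)
 L\Bigl(g\prod_{s\in V\setminus S}(z-s)\Bigr)^{n}.
\]
Now put $g=z^{n-2}$ and apply~\eqref{eq:remainder}.
\end{proof}

To compute $\Psi$, apply the factors one at a time and keep the coefficients
$\Phi_j$ of $v^j$ for $j\leq k$. Start with $\Phi_0=L^n$ and $\Phi_j=0$ for
$j\neq0$. For each $s\in V$, perform
\begin{equation}\label{eq:recurrence}
 \Phi_j\leftarrow U_s\Phi_j+s\,\Phi_{j-1},\qquad j=k,k-1,\ldots,0.
\end{equation}
At the end, $\Phi_k=\Psi$.

\begin{remark}
Lemma~\ref{lem:product} also contains the local formula
of~\cite[Proposition~2.7]{JXZZ}. The coefficient of $z^{-1}$
in~\eqref{eq:product} is the sum of the residues at the finite poles, which
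are the repeated roots. Taking $z=a+\varepsilon$ at the root $a$ gives
\[
 h_r(M)=\sum_{a:\,\mu_a\geq2}[\varepsilon^{\mu_a-2}]\;
 (a+\varepsilon)^{n-2}\,\frac{(a+\varepsilon)^m-1}{\varepsilon}
 \prod_{b\in\Omega\setminus\{a\}}(a-b+\varepsilon)^{-\mu_b}.
\]
The generalized Todd expression of degree $\mu_a-2$ is the same residue in
the coordinate $z=ae^{-\tau}$. Neither expression is needed below.
\end{remark}

\section{Exact algorithms and complexity}\label{sec:algorithms}

We now pass from residues modulo primes to integers, and count the operations
in~\eqref{eq:recurrence}.

\subsection{The modular algorithms}

\noindent\emph{Algorithm 1: The integer $H_n(r)$.}
\begin{enumerate}[label=(S\arabic*)]
\item Put $m=r+1$ and choose $d$ distinct admissible primes.
\item For each prime, and each core $R$ containing $1$, compute $\sigma(R)$
from~\eqref{eq:recurrence} and~\eqref{eq:class}.
\item For each prime, form the weighted sum~\eqref{eq:cores}.
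\item Return the least nonnegative integer with these $d$ residues.
\end{enumerate}

\noindent\emph{Algorithm 2: The Ehrhart series.}
Run Algorithm 1 for $r=0,\ldots,K$. Compute $a_0,\ldots,a_K$
from~\eqref{eq:numerator}, and substitute them in~\eqref{eq:series}.

\begin{theorem}\label{thm:correct}
The outputs of Algorithms 1 and 2 are $H_n(r)$ and
$\sum_{r\geq0}H_n(r)z^r$, respectively.
\end{theorem}
\begin{proof}
There are infinitely many primes $p\equiv1\pmod m$ by Dirichlet's theorem, so
(S1) is possible. By Theorem~\ref{thm:count} and
Proposition~\ref{prop:class}, step (S3) gives $H_n(r)$ modulo each prime. A
semimagic square of line sum $r$ is determined by its upper left
$(n-1)\times(n-1)$ block, whose entries lie in $\{0,\ldots,r\}$. Hence
$H_n(r)\leq m^d$. Each of the $d$ primes exceeds $m$, so the Chinese remainder
theorem shows that (S4) returns $H_n(r)$. The assertion about Algorithm 2
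follows from~\eqref{eq:series} and~\eqref{eq:numerator}.
\end{proof}

\subsection{Complexity}

As in~\cite{JXZZ}, we count arithmetic operations in $\F_p$, with $\Omega$
given.

\begin{theorem}\label{thm:cost}
For every admissible prime, the sum in Theorem~\ref{thm:count} and the
contribution of each multiplicity class to it can be computed in
\begin{equation}\label{eq:cost}
 O\Biggl(n^5\,8^n\sum_{t=1}^{\lfloor n/2\rfloor}\binom mt\Biggr)
\end{equation}
field operations, with an absolute implied constant. For fixed $n$, this is
$O_n(m^{\lfloor n/2\rfloor})$, and hence $O_n(m^{n-5}+m^4)$.
\end{theorem}
\begin{proof}
A form has $\binom{n+\delta-1}{n}\leq4^n$ coefficients. For $s\in V$,
multiplication by $z-s$ is invertible on $A$, since $P(s)\neq0$. Gaussian
elimination factors it, in $O(n^3)$ operations, into $O(n^2)$ elementary
substitutions. Each of these sends a monomial to at most $n+1$ monomials.
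Thus one application of $U_s$ costs $O(n^34^n)$. The
recurrence~\eqref{eq:recurrence} has at most $mn$ steps, so one core costs
$O(mn^44^n)$. This also covers the computation of $P$ and $W(R)$ and the
evaluation in~\eqref{eq:class}.

A core has $t\leq n/2$ distinct roots, because each occurs at least twice. If
it contains $1$, there are $\binom{m-1}{t-1}$ choices for these roots, and
$\binom{n-t}{t}\leq2^n$ choices for their multiplicities. Since
$m\binom{m-1}{t-1}=t\binom mt$, summing over the cores
gives~\eqref{eq:cost}. The contribution of a class is the subtotal
of~\eqref{eq:cores} over its cores. Finally, $\lfloor n/2\rfloor\leq4$ for
$n\leq9$, and $\lfloor n/2\rfloor\leq n-5$ for $n\geq10$.
\end{proof}

This completes the proof of (A), (B), and (C).

\begin{remark}
The gain persists in the range needed for the series. For $r\leq K$ we have
$m\leq n^2/2$, and so
\[
 \sum_{t\leq n/2}\binom mt\leq n^{n/2}\Bigl(1+\frac1n\Bigr)^m\leq(en)^{n/2}.
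\]
Algorithm 2 evaluates $d(K+1)\leq n^4$ modular sums, so it uses
$2^{O(n)}n^{n/2}$ field operations in all. The algorithm of~\cite{JXZZ}
visits every multiset with core $(1,1,1,1,1)$. For $n\geq6$ and $r=K$, these
alone number $\binom K{n-5}\geq(n/2)^{n-5}$.
\end{remark}

\subsection{A calculation at order $4$}

Let $n=4$, $r=2$, and $p=13$, so that $\Omega=\{1,3,9\}$. Five cores contain
$1$.

For $R=(1,1,1)$ we have $k=1$, $V=\{3,9\}$, and $P=(z-1)^2$. Thus $z^2=2z-1$
in $A$, and $L((z-s)g)=y_0+(2-s)y_1$. Consequently,
\[
 \Psi=(3U_9+9U_3)L^4=3(y_0-7y_1)^4+9(y_0-y_1)^4.
\]
Evaluation at $(y_0,y_1)=(-1,2)$ gives $\sigma(R)=10$. For $R=(1,1)$ we have
$k=2$, $P=z-1$, and $\Psi=3\cdot9\,L^4=y_0^4$, so $\sigma(R)=1$. The last
three cores in the table have $k=0$, and~\eqref{eq:remainder} gives
$h_2(R)=10$, $3$, and $9$ for them.
\begin{center}
\begin{tabular}{@{}lccccc@{}}
\toprule
$R$ & $(1,1)$ & $(1,1,1)$ & $(1,1,1,1)$ & $(1,1,3,3)$ & $(1,1,9,9)$\\
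\midrule
$W(R)$ & $12$ & $4$ & $1$ & $3$ & $3$\\
$\sigma(R)$ & $1$ & $10$ & $3$ & $1$ & $1$\\
\bottomrule
\end{tabular}
\end{center}
Formula~\eqref{eq:cores} now reads $H_4(2)=3^{-3}(12+40+3+3+3)=9$ in
$\F_{13}$. This agrees with the known value $H_4(2)=282=21\cdot13+9$.

\section{Extension to the World Cup problem}\label{sec:worldcup}

Let $D_n(r)$ count the semimagic squares of line sum $r$ with zero
diagonal~\cite{EZ}. Row $i$ now contributes the monomials of $h_r(X)$ that
are not divisible by $x_i$. Their sum is $h_r(X)-x_ih_{r-1}(X)$. Hence
$D_n(r)$ is the coefficient of $(x_1\cdots x_n)^m$ in
\[
 \Theta_0(X)=\prod_{i=1}^n x_i\bigl(h_r(X)-x_ih_{r-1}(X)\bigr).
\]

\begin{theorem}
For every admissible prime and either choice of $w$,
\[
 D_n(r)=m^{1-n}\sum_M w(M)\mult(M)\,\Theta_0(M)\quad\text{in }\F_p.
\]
This sum can be evaluated within $n^2$ times the bound~\eqref{eq:cost}, and
hence in $O_n(m^{\lfloor n/2\rfloor})$ field operations. Finitely many
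evaluations give the integer $D_n(r)$ and the series
$\sum_{r\geq0}D_n(r)z^r$.
\end{theorem}
\begin{proof}
The polynomial $\Theta_0$ is symmetric, homogeneous of degree $nm$, and
divisible by $x_1\cdots x_n$. By Lemma~\ref{lem:product}, it vanishes on
multisets with no repeated root. The proof of Theorem~\ref{thm:count} uses
only these properties, so the formula follows.

To evaluate it, expand
\[
 \Theta_0(M)=\sum_{j=0}^n h_r(M)^{n-j}h_{r-1}(M)^j\;
 [u^j]\prod_{b\in M}b(1-bu).
\]
Fix a core $R$ and define the forms $\Lambda_j(g)=L(zg)^{n-j}L(g)^j$. Expanding
the product as in Proposition~\ref{prop:class} and
using~\eqref{eq:remainder}, we find that the sum of $\Theta_0(R\cup S)$ over
the $k$-subsets $S$ of $V$ is the value at $g=z^{n-3}$ of the form
\[
 \sum_{j=0}^n[u^jv^k]\Bigl(\prod_{b\in R}b(1-bu)\Bigr)
 \Bigl(\prod_{s\in V}\bigl(U_s+vs(1-su)\bigr)\Bigr)\Lambda_j.
\]
We therefore run~\eqref{eq:recurrence} from each of the $n+1$ forms
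$\Lambda_j$, with the scalar $s$ replaced by $s(1-su)$. All degrees in $u$ are
at most $n$, so the cost grows by a factor $O(n^2)$.

Since $D_n(r)\leq H_n(r)\leq m^d$, any $d$ admissible primes determine
$D_n(r)$. The matrices in $\B_n$ with zero diagonal form a face of $\B_n$,
which is a lattice polytope of dimension at most $d$. By Ehrhart's
theorem~\cite[Chapter~3]{BR}, $D_n$ is a polynomial of degree at most $d$.
Thus $D_n(0),\ldots,D_n(d)$ determine the series.
\end{proof}

In practice, reciprocity shortens the last range to $r\leq(n-1)(n-3)/2$; see
\cite{EZ} and \cite[Subsection~4.1]{JXZZ}.

\section{Concluding remarks}\label{sec:conclusion}

Once the repeated roots are fixed, every other root is either absent or
present once. The two terms of~\eqref{eq:recurrence} are these two cases. No
multiplicity class needs a formula of its own, and only the cores remain to
be enumerated. The exponent $\lfloor n/2\rfloor$ is the largest possible
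number of repeated roots.

We have not implemented the recurrence or recomputed the tables
of~\cite{JXZZ}, and we make no claim about running times for $n\leq14$. The
forms are largest for cores with high multiplicities, which leave few roots
to be chosen. It would be useful to know for which cores direct use
of~\eqref{eq:remainder} is faster at orders $15$ and $16$.

\end{document}
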